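\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\begin{frontmatter}

\title{Exact Join Detection for Several Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
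The join of $k$ convex polyhedra in $\R^n$ is exact if it equals their union.
For two closed polyhedra in double description, with $N$ constraints and
generators in all, Bagnara, Hill and Zaffanella characterized exactness by a
condition that can be checked in $O(nN^2)$ operations. They left the case
$k>2$ open. We extend their theorem to every $k$ and, for fixed $k$, obtain an
algorithm using $O(nN^2+N^k)$ operations. For polytopes we lower the exponent
of $N$ for every $k\ge3$, reaching $O(n^3N^{k-1+\varepsilon})$ for $k\ge9$.
Conversely, an exponent below $k-3$ would improve the classical bound for
affine degeneracy testing, and an exponent independent of $k$ would imply
$\mathrm{FPT}=\mathrm{W}[1]$. We also give a polynomial test for any fixed
number of not necessarily closed polyhedra, and prove the conjecture of the
same authors on bounded difference shapes.
\end{abstract}

\begin{keyword}
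polyhedron, union, convexity, double description, nerve, parameterized
complexity.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\cP_1,\dots,\cP_k\subseteq\R^n$ be non-empty convex polyhedra, $k\ge2$.
Their \emph{join} $\cP_1\uplus\dots\uplus\cP_k$ is the least polyhedron
containing them all. It is \emph{exact} if it equals
$\cP_1\cup\dots\cup\cP_k$, and deciding this is the \emph{exact join
detection} problem. We study it for polyhedra given in \emph{double
description}, that is, both by constraints and by generators. We write $l$ for
the total number of constraints, $m$ for the total number of generators, and
$N=l+m$.

The problem arises when a set is stored as a list of polyhedra, as in static
analysis and constrained control: a sublist with an exact join can be replaced
by a single element (see \cite{BHZ10}). Testing pairs is not enough. If a
triangle is cut into three triangles at an interior point, the three pieces
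have an exact join, but no two of them do.

Bemporad, Fukuda and Torrisi \cite{BFT01} gave algorithms for two closed
polyhedra. Their method for constraint descriptions extends to $k$ polyhedra,
where it solves up to $l^k$ linear programs in about $n$ variables.
B\'ar\'any and Fukuda \cite{BF05} characterized the convex unions of $k$
polytopes in terms of simplices spanned by up to $k$ vertices. Elbassioni and
Tiwary \cite{ET11} showed that deciding convexity of a union of arbitrarily
many polytopes is coNP-complete.

Bagnara, Hill and Zaffanella \cite[Theorem~3.2]{BHZ10} proved that the join of
two closed polyhedra is inexact precisely when a generator of $\cP_1$ not
subsumed by $\cP_2$ saturates a constraint of $\cP_1$ violated by $\cP_2$.
This gives an $O(nlm)$ algorithm. They also treated two not necessarily closed
(NNC) polyhedra, but that test calls the conversion between constraints and
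generators, a procedure of exponential worst-case cost. They asked for
efficient algorithms for $k>2$.

Our first contribution extends their theorem to all $k$: inexactness is always
witnessed by one constraint and at most $k-1$ generators that saturate it. For
fixed $k$ and any $\varepsilon>0$ we obtain deterministic algorithms with the
following operation counts.
\begin{center}
\begin{tabular}{ll}
closed polyhedra & $O(nlm+lm^{k-1})$\\
polytopes, $k\ge3$ & $O(n^3N^{k-0.62})$\\
polytopes, $k\ge9$ & $O(n^3N^{k-1+\varepsilon})$\\
NNC polyhedra with $s$ strict constraints & $O(nlm+lm^{k-1}+sl^{k-1}m)$
\end{tabular}
\end{center}
For two closed polyhedra this is the order obtained in \cite{BHZ10}. For two
NNC polyhedra it is $O((n+s)lm)$, and no conversion is needed.

Our second contribution is a reduction showing that these exponents are close
to the best one can expect. Already for polytopes of dimension $O(k^2)$, the
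problem is as hard as affine degeneracy testing in $\R^{k-3}$. The difficulty
in the reduction is to keep both descriptions of linear size.

Section~\ref{sec:prelim} fixes the notation and the tools.
Section~\ref{sec:poly} contains the characterization and the algorithms, and
Section~\ref{sec:hard} the reduction. Section~\ref{sec:bd} proves the
conjecture of \cite{BHZ10} on several bounded difference shapes.
Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}
\label{sec:prelim}

Upper bounds count arithmetic operations and comparisons. Their implied
constants may depend on $k$ and $\varepsilon$, but not on $n$ or on the
coefficients. Throughout, $K$ denotes the join and $U$ the union of
$\cP_1,\dots,\cP_k$.

\subsection{Closed Polyhedra and Their Cones}

Each $\cP_i$ is given by a system $\cC_i$ of non-strict inequalities and by a
system $\cG_i$ of generators, which are points and rays. Put
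$\cG=\bigcup_i\cG_i$. We identify a point $p$ with $(1,p)\in\R^{n+1}$, a ray
$r$ with $(0,r)$, and a constraint $\langle a,x\rangle\le b$ with the linear
form $\beta(x_0,x)=bx_0-\langle a,x\rangle$. Then $\cP_i$ and $K$ are the
sections at $x_0=1$ of the closed cones
\[
 \hP_i=\cone(\cG_i)=\{\,z \mid z_0\ge0,\ \beta(z)\ge0
 \text{ for all }\beta\in\cC_i\,\},
 \qquad \hK=\cone(\cG).
\]
A vector or a set \emph{saturates} $\beta$ if $\beta$ vanishes on it. The
polyhedron $\cP_j$ \emph{violates} $\beta$ if one of its points does;
equivalently, $\beta(g)<0$ for some $g\in\cG_j$. We write
\[
 J(\beta)=\{\,j\mid \cP_j\text{ violates }\beta\,\}.
\]
Thus $J(\beta)=\emptyset$ if and only if $\beta$ holds on $K$. Every algorithm
below first computes all the numbers $\beta(g)$ and all the sets $J(\beta)$,
in $O(nlm)$ operations.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(E)] If $x\in\cP_i$, $y\ne x$ and the segment $(x,y]$ misses $\cP_i$,
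then some $\beta\in\cC_i$ has $\beta(x)=0>\beta(y)$.
\item[(C)] If $x\in\cone(S)$ and $t$ linear forms are given, then they take
the same values at $x$ as at some non-negative combination of at most $t$
elements of $S$. This is Carath\'eodory's theorem for the image of $S$ in
$\R^t$.
\end{itemize}

\subsection{Not Necessarily Closed Polyhedra}

An NNC polyhedron may also have strict constraints $\beta>0$ and a third kind
of generator, the \emph{closure point} \cite{BHZ05}, which we also write as
$(1,c)$. The polyhedron consists of those $x$ for which $(1,x)$ is a
non-negative combination of the generators in which some point has a positive
coefficient. The join is generated by $\cG$ \cite[Section~2.2]{BHZ10}. A
double description of the topological closure is obtained by making all
constraints non-strict and turning closure points into points. Polyhedra are
closed everywhere in this paper except in Section~\ref{sec:nnc}.

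\subsection{Linear Programming and Nerves}

A system of linear inequalities in a bounded number of variables can be tested
for feasibility in linear time \cite{Meg84}. By Farkas' lemma, so can a system
with a bounded number of constraints on non-negative variables.

The \emph{nerve} of a finite family of polytopes is the simplicial complex of
the subfamilies with non-empty intersection. By the nerve theorem it is
homotopy equivalent to the union of the family \cite{Bjo95}. This is a
standard way of computing homology (see, e.g., \cite{Bas06}). We call the
family \emph{acyclic} if its nerve has the rational homology of a point; in
particular, its union must be non-empty. For at most $k$ polytopes, acyclicity
is decided by at most $2^k$ intersection tests and a bounded amount of linear
algebra.

\begin{lemma}
\label{lem:nerve}
Let $F$ be a non-empty polytope, and consider a finite family of polytopes in
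$F$. If the family covers $F$, it is acyclic. If it covers the relative
boundary of $F$ but not $F$, it is not acyclic.
\end{lemma}

\begin{proof}
The first claim holds because $F$ is contractible. For the second, the union
is empty if $F$ is a point. Otherwise, radial projection from an uncovered
point retracts the union onto the relative boundary of $F$. The homology of
that sphere therefore injects into the homology of the union.
\qed
\end{proof}

\section{Exact Join Detection for Convex Polyhedra}
\label{sec:poly}

\subsection{Exact Join Detection for Closed Polyhedra}

We begin with a sufficient condition for inexactness, which extends
\cite[Lemma~3.1]{BHZ10}. Only the polyhedra that violate a constraint can
cover the points just beyond its hyperplane.

\begin{lemma}
\label{lem:push}
Let $\beta$ be a constraint with $J(\beta)\ne\emptyset$. If some $x\in\hK$
saturates $\beta$ and lies in no $\hP_j$ with $j\in J(\beta)$, then $K\ne U$.
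\end{lemma}

\begin{proof}
Choose $y\in K$ with $\beta(y)<0$, and let $z=x+\delta y$ with $\delta>0$.
Then $z\in\hK$, $z_0>0$ and $\beta(z)<0$. Hence $z\notin\hP_j$ for
$j\notin J(\beta)$. The cones are closed, so for small $\delta$ we also have
$z\notin\hP_j$ for $j\in J(\beta)$. Thus $z/z_0\in K\setminus U$.
\qed
\end{proof}

\begin{definition}
\textbf{(Witness.)} A \emph{witness} is a pair $(\beta,S)$, with
$\beta\in\cC_i$ and $S\subseteq\cG_i$ for some $i$, such that
(1) $S$ saturates $\beta$,
(2) $J(\beta)\ne\emptyset$, and
(3) $\cone(S)\nsubseteq\bigcup_{j\in J(\beta)}\hP_j$.
\end{definition}

\begin{theorem}
\label{thm:main}
The join of non-empty closed polyhedra $\cP_1,\dots,\cP_k$ is inexact if and
only if there is a witness. In that case there is a witness $(\beta,S)$ with
$|S|\le|J(\beta)|\le k-1$.
\end{theorem}

\begin{proof}
A witness gives $K\ne U$ by Lemma~\ref{lem:push}. Conversely, suppose that
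$K\ne U$ and let $d=\dim K$. We claim that there are an index $i$, a point
$x\in\cP_i$ and a constraint $\beta\in\cC_i$ such that
\begin{equation}
\label{eq:claim}
 \beta(x)=0,\qquad J(\beta)\ne\emptyset,\qquad
 \text{every $\cP_j$ containing $x$ satisfies $\beta$.}
\end{equation}

Suppose first that no $\cP_j$ has dimension $d$. Take $\cP_i$ of largest
dimension. Choose $x\in\relint\cP_i$ outside every $\aff\cP_j$ that does not
contain $\cP_i$. Then $x\in\cP_j$ implies $\aff\cP_j=\aff\cP_i$. Choose
$y\in K\setminus\aff\cP_i$. By (E), some $\beta\in\cC_i$ has
$\beta(x)=0>\beta(y)$. Since $x\in\relint\cP_i$, the form $\beta$ vanishes on
$\aff\cP_i$, and \eqref{eq:claim} follows.

Suppose next that some $\cP_h$ has dimension $d$, and fix $y\in K\setminus U$.
Each constraint violated by $y$ is non-constant on $\aff K$, so it defines a
hyperplane of $\aff K$ not containing $y$. Choose $z\in\cP_h$ such that
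$[y,z]$ meets no intersection of two distinct such hyperplanes. This is
possible because the excluded $z$ lie in finitely many flats of dimension at
most $d-1$. Let $x$ be the point of $U\cap[y,z]$ nearest to $y$. For each $j$
with $x\in\cP_j$, (E) gives $\beta_j\in\cC_j$ with
$\beta_j(x)=0>\beta_j(y)$. By the choice of $z$, these constraints all define
the same half-space of $\aff K$. Any one of them satisfies \eqref{eq:claim}.

This proves the claim. For each $j\in J(\beta)$ we have $x\notin\cP_j$, so
some $\gamma_j\in\cC_j$ has $\gamma_j(x)<0$. The vector $x$ is a non-negative
combination of those generators in $\cG_i$ that saturate $\beta$. By (C), at
most $|J(\beta)|$ of them have a non-negative combination on which every
$\gamma_j$ is negative. Together with $\beta$ they form a witness. Finally,
$i\notin J(\beta)$, so $|J(\beta)|\le k-1$.
\qed
\end{proof}

For $k=2$ the set $S$ is a single generator, and conditions (1)--(3) are those
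of \cite[Theorem~3.2]{BHZ10}, up to the order of the two polyhedra.

\begin{example}
The bound $k-1$ is sharp for every $k$. Let $K$ be a simplex with barycentric
coordinates $\lambda_1,\dots,\lambda_k$. Let $\cP_i$ be its $i$-th facet,
given by its vertices and by the constraints $\lambda\ge0$, $\lambda_i\le0$.
Only the last constraint is violated by another polyhedron, and it is violated
by all the others. Every proper face of $\cP_i$ lies in another facet. Hence a
witness must use all $k-1$ vertices of some $\cP_i$.
\end{example}

Checking condition (3) by choosing one constraint from each violating
polyhedron could take $l^{k-1}$ trials. The nerve reduces this to $O(l)$
operations.

\begin{theorem}
\label{thm:alg}
For fixed $k$, exactness of the join of $k$ closed polyhedra in double
description can be decided in $O(nlm+lm^{k-1})$ operations.
\end{theorem}

\begin{proof}
For each $i$ and each non-empty $S\subseteq\cG_i$ with $|S|\le k-1$, proceed
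as follows. Scan the constraints $\beta\in\cC_i$ saturated by $S$, and collect
the distinct non-empty sets $J(\beta)$. Let $\Delta$ be the standard simplex
in $\R^S$, and put
\[
 A_j=\Bigl\{\,\lambda\in\Delta\Bigm|
 \sum_{g\in S}\lambda_g\gamma(g)\ge0\text{ for all }\gamma\in\cC_j\,\Bigr\}.
\]
Thus $\lambda\in A_j$ if and only if $\sum_g\lambda_g g\in\hP_j$. Answer
``inexact'' if $(A_j)_{j\in J}$ is not acyclic for some collected $J$. If this
never happens, answer ``exact.''

Each $S$ requires a bounded number of linear programs, with at most $k-1$
variables and $O(l)$ constraints whose coefficients are already known. This
gives the stated cost.

If a family is not acyclic, it does not cover $\Delta$, so there is a witness.
Conversely, if $K\ne U$, take a witness $(\beta,S)$ with $|S|$ least. Then
$1\le|S|\le k-1$. The family $(A_j)_{j\in J(\beta)}$ covers every proper face
of $\Delta$ but not $\Delta$, so it is not acyclic by Lemma~\ref{lem:nerve}.
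\qed
\end{proof}

\subsection{Exact Join Detection for Polytopes}

In this subsection $k\ge3$ and the $\cP_i$ are bounded, so $\cG$ is a set of
points. We avoid scanning all the constraints for each set of $k-1$ generators
by working on the faces of $K$, although these are not given. After a change
of coordinates costing $O(n^2N)$ operations, we may assume that
$\aff K=\R^n$, with $n\ge1$.

The \emph{traces} on a face $F$ of $K$ are the polytopes
$\cP_j\cap F=\conv(\cG_j\cap F)$. A non-empty face $F$, possibly $K$ itself,
is \emph{hollow} if all its traces have dimension less than $\dim F$. Vertices
are never hollow. The first lemma lets us dispose of hollow faces.

\begin{lemma}
\label{lem:hollow}
Each of the following conditions implies $K\ne U$. If $K$ has a hollow face,
at least one of them holds.
\begin{itemize}
\item[\textup{(a)}] Some $S\subseteq\cG$ with $|S|\le k-2$ has
$\conv S\nsubseteq U$.
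\item[\textup{(b)}] There is a witness with at most $k-2$ generators.
\item[\textup{(c)}] There are an index $i$ and a set $S\subseteq\cG$ of size
$k-1$ such that $S$ saturates some $\beta\in\cC_i$ with
$J(\beta)\ne\emptyset$ and, for every $j\ne i$, some $\gamma\in\cC_j$ is
non-positive on $S$ and not saturated by $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) plainly implies $K\ne U$, and so does (b), by
Theorem~\ref{thm:main}. For (c), apply Lemma~\ref{lem:push} to the barycenter
of $S$.

Let $F$ be a minimal hollow face, of dimension $d\ge1$. Say that $j$
\emph{owns} a facet $\Phi$ of $F$ if $\dim(\cP_j\cap\Phi)=d-1$. By minimality,
every facet has an owner. If $j$ owns $\Phi$, then $\cP_j\cap F\subseteq\Phi$,
since $F$ is hollow. So no index owns two facets. As $F$ has at least $d+1$
facets, $d\le k-1$.

If $j$ owns $\Phi$, apply (E) to $x\in\relint(\cP_j\cap\Phi)$ and
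$y\in\relint F$. The resulting constraint $\gamma_j\in\cC_j$ vanishes on
$\aff\Phi$ and is negative on $F\setminus\Phi$. In particular,
$J(\gamma_j)\ne\emptyset$. There are now three cases.

If every facet has at least two owners, then $k\ge2(d+1)\ge d+3$. Being
hollow, $F$ has a point outside $U$. That point lies in the convex hull of at
most $d+1\le k-2$ generators, so (a) holds.

If $d\le k-2$ and some facet $\Phi$ has a single owner $i$, then some point of
$\cP_i\cap\Phi$ lies in no other $\cP_j$. It lies in the convex hull of at
most $d$ elements of $\cG_i\cap\Phi$. These form a witness with $\gamma_i$, so
(b) holds.

If $d=k-1$, then $F$ is a simplex and each $j$ owns exactly one facet
$\Phi_j$. Condition (c) holds with $i=1$, the vertex set $S$ of $\Phi_1$, and
the constraints $\gamma_1,\dots,\gamma_k$.
\qed
\end{proof}

Let $\cE$ be the set of input constraints with $J(\beta)=\emptyset$; it
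defines the \emph{envelope} of \cite{BFT01}. For non-empty $S\subseteq\cG$,
let $F(S)$ be the least face of $K$ containing $S$. For a face $F$, put
\[
 \cS(F)=\{\,S\subseteq\cG\mid 1\le|S|\le k-1,\ F(S)=F\,\}.
\]
Call $F$ \emph{small} if $\dim F\le k-1$ and $\cS(F)\ne\emptyset$.

\begin{lemma}
\label{lem:small}
Suppose that $K$ has no hollow face. Then $\cE$ is a constraint system for
$K$. Moreover, $K=U$ if and only if the traces on every small face form an
acyclic family.
\end{lemma}

\begin{proof}
A facet $\Phi$ of $K$ has a trace $\cP_j\cap\Phi$ of dimension $n-1$. Apply
(E) to a relative interior point of this trace and a point strictly beyond the
hyperplane of $\Phi$. The resulting constraint defines the half-space of
$\Phi$, so it belongs to $\cE$. This proves the first claim.

If $K=U$, the traces cover each face, so they are acyclic. Otherwise take
$x\in K\setminus U$ and $\beta_j\in\cC_j$ with $\beta_j(x)<0$ for every $j$.
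Consider a vertex of
\[
 \{\,y\in K\mid\beta_j(y)=\beta_j(x)\text{ for }j<k\,\}
\]
that minimizes $\beta_k$. It lies outside $U$, and in a face of $K$ of
dimension at most $k-1$. Inside that face choose a minimal face
$F\nsubseteq U$. Its traces are not acyclic, by Lemma~\ref{lem:nerve}.

It remains to see that $\cS(F)\ne\emptyset$. Some trace $T$ on $F$ has
dimension $\dim F$, and $T\ne F$. A segment from $\relint T$ to
$F\setminus T$ leaves $T$ at a point of $\relint F$. This point lies in a
facet of $T$, hence in the convex hull of at most $\dim F\le k-1$ generators
in $F$. They form a member of $\cS(F)$.
\qed
\end{proof}

The families $\cS(F)$ are disjoint and have $O(m^{k-1})$ members in all. The
next lemma allows the work on a face to be charged to these members.

\begin{lemma}
\label{lem:list}
Let $F$ be small and $S\in\cS(F)$. If $g\in\cG\cap F$ belongs to no member of
$\cS(F)$, then $F$ is a simplex, $g$ is one of its vertices, and
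$g\in F(\{p\})$ for some $p\in S$. In particular,
$|\cG\cap F|\le(k-1)|\cS(F)|+k$.
\end{lemma}

\begin{proof}
Extend $\{g\}$ by vertices of $F$ to an affine basis $B$ of $\aff F$. Since
$F(B)=F$ and $g\in B$, we must have $|B|=k$.

Let $p\in(\cG\cap F)\setminus B$. An affine dependence gives disjoint
non-empty sets $X,Y\subseteq B\cup\{p\}$ and a point that is a strictly
positive convex combination both of $X$ and of $Y$. Hence $F(X)=F(Y)$. Name
the sets so that $g\notin Y$. The set $R=(B\cup\{p\})\setminus Y$ contains $g$
and $X$, so $F(R)=F$. Therefore $|R|\ge k$, that is, $|Y|=1$.

If $g\notin X$, the same argument would give $|X|=1$, which is impossible for
disjoint $X$ and $Y$. So $g\in X$. The point of $Y$ is a convex combination of
other points of $F$, so it is not a vertex. Hence $Y=\{p\}$. We conclude that
$p\in\conv B$ and $g\in F(\{p\})$.

As this holds for every such $p$, we have $F=\conv B$. A proper subset of $B$
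lies in a proper face of this simplex. Thus $S$ contains some $p\notin B$.
\qed
\end{proof}

Let $a=\lfloor(k-1)/2\rfloor$ and $b=\lceil(k-1)/2\rceil$. Denote by
$\omega_k$ the exponent of multiplying an $N^a\times N$ matrix by an
$N\times N^b$ matrix. The exponent of square matrix multiplication is below
$2.38$ \cite{CW90}, so splitting into square blocks gives
$k-1\le\omega_k<k-0.62$. An $M\times M^{0.29}$ matrix can be multiplied by an
$M^{0.29}\times M$ matrix in $O(M^{2+\varepsilon})$ operations \cite{Cop97}.
Hence $\omega_k=k-1$ when $a\ge4$, that is, for $k\ge9$.

\begin{theorem}
\label{thm:fast}
For fixed $k\ge3$ and $\varepsilon>0$, exactness of the join of $k$ polytopes
in double description can be decided in $O(n^3N^{\omega_k+\varepsilon})$
operations.
\end{theorem}

\begin{proof}
Given weights $w(\beta)$ and values $\chi(\beta,g)\in\{0,1\}$, consider the
sums
\begin{equation}
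\label{eq:sum}
 \sum_\beta w(\beta)\prod_{g\in S}\chi(\beta,g),
 \qquad S\subseteq\cG,\quad 1\le|S|\le k-1.
\end{equation}
Write $S$ as an $a$-tuple followed by a $b$-tuple, allowing repetitions. All
the sums are then entries of one matrix product of the above format, so
together they cost $O(N^{\omega_k+\varepsilon})$.

\emph{Step 1: exclude hollow faces.} Test (b) by the procedure of
Theorem~\ref{thm:alg}, restricted to $|S|\le k-2$. Test (a) by the same
procedure with $S\subseteq\cG$ and $J=\{1,\dots,k\}$. These tests cost
$O(nN^2+N^{k-1})$. For (c), count for each $S$ and $j$ the constraints of
$\cC_j$ that are non-positive on $S$, those that are saturated by $S$, and
those that are saturated by $S$ and have $J(\beta)\ne\emptyset$. All these
counts have the form \eqref{eq:sum}, and they determine whether (c) holds.

If (a), (b) or (c) holds, answer ``inexact.'' Otherwise no face is hollow, by
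Lemma~\ref{lem:hollow}, and Lemma~\ref{lem:small} applies.

\emph{Step 2: find the small faces.} Regard constraints as column vectors, and
compute the matrices
\[
 M(S)=\sum_{\beta\in\cE,\ S\text{ saturates }\beta}\beta\beta^{\mathrm T}
\]
by $(n+1)^2$ instances of \eqref{eq:sum}. The matrix $M(S)$ depends only on
$F(S)$. Its kernel is the intersection of the kernels of the forms in the sum.
Since $\cE$ describes $K$, this is the linear span of $F(S)$ in $\R^{n+1}$.
Thus $M(S)=M(S')$ if and only if $F(S)=F(S')$.

Sorting the matrices yields the families $\cS(F)$. Gaussian elimination yields
$\dim F$ and, for small $F$, at most $k$ coordinates that determine a vector
in the span of $F$. Sorting and elimination cost $O(n^3N^{k-1}\log N)$.

\emph{Step 3: list their generators.} For each $p\in\cG$, add up the
constraints of $\cE$ saturated by $p$. The generators on which this sum
vanishes are those in $F(\{p\})$. All these lists cost $O(nN^2)$. By
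Lemma~\ref{lem:list}, for small $F$ the set $\cG\cap F$ is the union of the
members of $\cS(F)$ and of the lists of the points of any one member. Each of
these lists is contained in $\cG\cap F$, so the union is formed in
$O(|\cS(F)|)$ steps.

\emph{Step 4: test the traces.} In the coordinates found in Step~2, deciding
whether some of the polytopes $\conv(\cG_j\cap F)$ have a common point is a
linear program with a bounded number of equations and $O(|\cS(F)|)$
non-negative variables. Acyclicity on all small faces is therefore decided in
$O(N^{k-1})$ operations. By Lemma~\ref{lem:small}, this decides whether $K=U$.
\qed
\end{proof}

\subsection{Exact Join Detection for Not Necessarily Closed Polyhedra}
\label{sec:nnc}

Once the closures have been tested, any remaining uncovered point lies on the
hyperplane of a strict constraint. Such points can be found from the
generators of the join, without computing its constraints.

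\begin{theorem}
The join of non-empty NNC polyhedra $\cP_1,\dots,\cP_k$ is inexact if and only
if at least one of the following holds:
\begin{itemize}
\item[\textup{(1)}] the join of their closures is inexact;
\item[\textup{(2)}] there are $\beta_1\in\cC_1,\dots,\beta_k\in\cC_k$, at
least one of them strict, and numbers $\lambda_g\ge0$ for $g\in\cG$, such that
\[
 \sum_{g\text{ a point}}\lambda_g\ge1,\qquad
 \sum_{g\in\cG}\lambda_g\beta_i(g)\le
 \begin{cases}0&\text{if $\beta_i$ is strict,}\\-1&\text{otherwise,}\end{cases}
 \quad(1\le i\le k).
\]
\end{itemize}
For fixed $k$ and $s$ strict constraints, this can be decided in
$O(nlm+lm^{k-1}+sl^{k-1}m)$ operations.
\end{theorem}

\begin{proof}
The closure of $K$ is the join of the closures, and the closure of $U$ is
their union. So (1) implies $K\ne U$. Under (2), a positive multiple of
$\sum_g\lambda_g g$ is a point of $K$ violating every $\beta_i$, and again
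$K\ne U$.

Suppose that $x\in K\setminus U$ and that (1) fails. Choose $\beta_i\in\cC_i$
violated by $x$, for each $i$. The point $x$ lies in the closure of some
$\cP_i$, and the corresponding $\beta_i$ must be strict. Write $x$ as a
non-negative combination of $\cG$ with positive weight on a point. A
sufficiently large multiple of the coefficients satisfies (2).

Condition (1) is decided by Theorem~\ref{thm:alg}. Condition (2) involves at
most $sl^{k-1}$ systems, each with $k+1$ constraints on $m$ non-negative
variables. Each is decided in $O(m)$ operations.
\qed
\end{proof}

\section{Hardness of Exact Join Detection}
\label{sec:hard}

A \emph{transversal} of sets $A_1,\dots,A_d$ is a choice of one element from
each. In this section time means bit complexity, and implied constants are
absolute unless a parameter is declared fixed.

\begin{theorem}
\label{thm:red}
Let $A_1,\dots,A_d\subseteq\Z^d$, $d\ge2$, be non-empty sets of at most $q$
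vectors with $L$-bit entries. In time $q\,(d+L+\log q)^{O(1)}$ one can
construct double descriptions of $d+2$ polytopes, with $n=O(d^2)$, $N=O(d^3q)$
and coefficients of $(d+L+\log q)^{O(1)}$ bits, whose join is inexact if and
only if some transversal is linearly dependent.
\end{theorem}

\begin{proof}
\emph{Creating a gap.} Replace $A_j$ by $A_j\cup-A_j$. After doubling $q$ and
repeating elements, write $A_j=\{v_{j,1},\dots,v_{j,q}\}$. A dependent
transversal now exists if and only if some transversal has $0$ in its convex
hull.

Let $h\ge1$ bound the absolute values of the entries. If $v$ is a convex
combination of an independent transversal, Cramer's rule gives
$1\le d\cdot d!\,h^{d-1}\|v\|_\infty$. The vector
$\tilde v=(v,-\sum_iv_i)\in\R^{d+1}$ has coordinate sum zero, so its largest
coordinate is at least $\|v\|_\infty/d$. Put
\[
 b_{j,s}=2d^2\,d!\,h^{d-1}\,\tilde v_{j,s}+H\mathbf 1,
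 \qquad H=2d^3\,d!\,h^d.
\]
All coordinates of $b_{j,s}$ lie in $[0,2H]$, and we have the following
alternative.
\begin{itemize}
\item[(Y)] If a dependent transversal exists, some convex combination
$\sum_j\lambda_jb_{j,s_j}$ equals $H\mathbf 1$.
\item[(N)] Otherwise, every such combination has a coordinate at least $H+2$.
\end{itemize}

\emph{Storing a set on a polygon.} Let $T$ be the cone generated by
$u_t=(1,t,t^2)$ for $0\le t\le2q$. It is the cone over a convex polygon with
these vertices, so its $2q+1$ constraints are explicit. Let $\tau(u)$ be the
first coordinate of $u$. For $1\le s\le q$, let $e_s$ be the linear form with
$e_s(u_t)=1-(t-2s+1)^2$, and put
\[
 \alpha(u)=\max\{0,e_1(u),\dots,e_q(u)\}.
\]
The form $e_s$ is $1$ at $u_{2s-1}$, zero at $u_{2s-2}$ and $u_{2s}$, and
negative at the other vertices. The polygon is the union of the triangles
$u_{2s-2}u_{2s-1}u_{2s}$ and of the convex hull of the even-indexed vertices.
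Hence each $u\in T$ can be written, for some $s$, as
$u=\alpha(u)u_{2s-1}+u'$, where $u'$ is a non-negative combination of
even-indexed vertices and $\alpha(u)\in\{0,e_s(u)\}$.

Define
\[
 \Gamma_j=\{\,(u,y)\in T\times\R^{d+1}\mid
 y\ge0,\ y\ge e_s(u)\,b_{j,s}\text{ for all }s\,\}.
\]
This cone contains the vectors $(u_{2s-1},b_{j,s})$, the vectors $(u_t,0)$
with $t$ even, and the unit vectors of the $y$-coordinates. They generate it,
because
\begin{equation}
\label{eq:dec}
 (u,y)=\alpha(u)\,(u_{2s-1},b_{j,s})+(u',0)+\bigl(0,\,y-\alpha(u)b_{j,s}\bigr).
\end{equation}

\emph{The polytopes.} Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d$. Its
constraints are those of the factors, and its generators are those of the
factors, padded with zeros. For $x=(u^j,y^j)_{j\le d}\in\Gamma$, put
\[
 w(x)=\sum_j\tau(u^j),\qquad
 \pi_j(x)=\tau(u^j)-\alpha(u^j)\ge0\quad(j\le d),\qquad \pi_{d+1}=0.
\]
With $W=2dH(H+1)$, define
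\[
 f_i(x)=\sum_jy^j_i+W\pi_i(x)\qquad(1\le i\le d+1).
\]
Each $f_i$ is non-negative on $\Gamma$ and is a minimum of at most $q+1$
linear forms. Moreover, the decomposition $x=\sum_gc_g\,g$ into generators
given by \eqref{eq:dec} satisfies $f_i(x)=\sum_gc_gf_i(g)$. Indeed,
$\tau-\alpha$ is $0$ on odd-indexed vertices, $1$ on even-indexed ones, and
$\tau(u')$ at $u$. Consider the cones
\begin{align*}
 \cQ_0&=\{\,(x,z)\mid x\in\Gamma,\ z\ge(H+1)w(x)\,\},\\
 \cQ_i&=\{\,(x,z)\mid x\in\Gamma,\ 0\le z\le f_i(x)\,\}
 \qquad(1\le i\le d+1).
\end{align*}
Let $g$ range over the generators of $\Gamma$. Then $\cQ_0$ is generated by
$(0,1)$ and the vectors $(g,(H+1)w(g))$. By the preceding identity, $\cQ_i$ is
generated by the vectors $(g,0)$ and $(g,f_i(g))$. Each cone thus has an
explicit double description with $O(d^2q)$ elements.

All these cones lie in the non-negative orthant. Our polytopes are their
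sections by the hyperplane on which the coordinates sum to $1$. The size and
time bounds follow.

\emph{Correctness.} Together the cones generate $\Gamma\times[0,\infty)$. So
the join of the polytopes is inexact if and only if some $x\in\Gamma$
satisfies
\begin{equation}
\label{eq:hole}
 f_i(x)<(H+1)w(x)\qquad\text{for all }i.
\end{equation}
In case (Y), take the $j$-th block of $x$ to be
$\lambda_j(u_{2s_j-1},b_{j,s_j})$. Then $w(x)=1$ and $f_i(x)=H$ for all $i$,
so \eqref{eq:hole} holds.

Conversely, suppose that \eqref{eq:hole} holds. Then $w(x)>0$, and we may
assume that $w(x)=1$. Put $\lambda_j=\tau(u^j)$, and let $s_j$ be the index
used in \eqref{eq:dec} for the $j$-th block. By \eqref{eq:hole},
$\pi_j(x)<(H+1)/W=1/(2dH)$. Since $\lambda_j=\alpha(u^j)+\pi_j(x)$, we obtain,
coordinatewise,
\[
 \sum_j\lambda_jb_{j,s_j}
 \le\sum_jy^j+2H\sum_j\pi_j(x)\,\mathbf 1<(H+2)\mathbf 1.
\]
This excludes case (N).
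\qed
\end{proof}

\emph{Affine degeneracy testing} asks whether $D+1$ of $q$ given points in
$\Z^D$ lie on a hyperplane. For fixed $D\ge2$ it can be solved in $O(q^D)$
operations \cite{EOS86}. This bound is optimal for real inputs in a restricted
model \cite{ES95}, we know of no improvement of its exponent, and the problem
is used as a basis for conditional lower bounds (see, e.g., \cite{MOP26}).

\begin{corollary}
\label{cor:hard}
Consider exact join detection for rational polytopes in double description,
with coefficients of $L$ bits.
\begin{itemize}
\item[\textup{(1)}] Fix $k\ge5$ and $0<\varepsilon<1$, and let $D=k-3$. An
algorithm with running time $N^{k-3-\varepsilon}L^{O(1)}$, even for
$n=O(k^2)$, would solve affine degeneracy testing for $q$ points in $\Z^D$
with $L$-bit coordinates in time $q^{D-\varepsilon}(L+\log q)^{O(1)}$.
\item[\textup{(2)}] Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm runs in
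time $f(k,n)(NL)^{O(1)}$ with $f$ computable.
\item[\textup{(3)}] If $k$ is part of the input, the problem is coNP-complete.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), let $d=D+1$ and map each point $p$ to $(1,p)$. Color coding
\cite{AYZ95} constructs, in time $2^{O(d)}q\log q$, a family of
$2^{O(d)}\log q$ partitions into $d$ classes such that every $d$-element
subset is a transversal of one of them. Apply Theorem~\ref{thm:red} to each
partition with no empty class.

For (2) and (3) we start from sum problems, as was done for other geometric
problems in \cite{KTW11}. Let $B_1,\dots,B_d$ be sets of integers, and let
$\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors of $\Z^d$. Map $c\in B_j$
to $\mathbf e_j+c\,\mathbf e_d$ if $j<d$, and to
$-\sum_{i<d}\mathbf e_i+c\,\mathbf e_d$ if $j=d$. The image of a transversal
is dependent exactly when its integers sum to zero. Any other target sum is
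obtained by shifting $B_1$.

Deciding whether $d$ of $q$ given integers have a prescribed sum is W[1]-hard
in $d$ \cite{DF95}. With color coding, this gives (2). Taking $B_j=\{0,c_j\}$
encodes Subset Sum, which gives the hardness in (3). Finally, inexactness is
certified by one constraint from each polytope: a linear program checks that a
convex combination of $\cG$ violates them all.
\qed
\end{proof}

\section{Exact Join Detection for Bounded Difference Shapes}
\label{sec:bd}

A non-empty \emph{bounded difference shape} is a subset of $\R^n$ defined by
constraints $x_i-x_j\le w(i,j)$, where $0\le i,j\le n$, $x_0=0$, and $w(i,j)$
is rational or $+\infty$. We take $w$ to be \emph{closed}: it vanishes on the
diagonal and satisfies the triangle inequality. The join of shapes with closed
weights $w_1,\dots,w_k$ is the least such shape containing them. It has the
closed weight $w=\max_hw_h$ \cite[Section~5.1]{BHZ10}.

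The case $k=3$ of the next theorem is the conjecture in
\cite[Section~5.4]{BHZ10}. The proof extends the negative-cycle argument given
there for $k=2$.

\begin{theorem}
For each $h$, let $R_h$ be a set of pairs $(i,j)$ with $w_h(i,j)$ finite whose
constraints define the $h$-th shape. The join is inexact if and only if there
are pairs $(i_h,j_h)\in R_h$, $1\le h\le k$, such that
\[
 \sum_{r=1}^t w_{h_r}(i_{h_r},j_{h_r})<\sum_{r=1}^t w(i_{h_r},j_{h_{r+1}})
\]
for every non-empty sequence $h_1,\dots,h_t$ of distinct indices, where
$h_{t+1}=h_1$.
\end{theorem}

\begin{proof}
If $x$ lies in the join but in none of the shapes, choose pairs with
$x_{i_h}-x_{j_h}>w_h(i_h,j_h)$. The left-hand side is then less than
\[
 \sum_r(x_{i_{h_r}}-x_{j_{h_r}})=\sum_r(x_{i_{h_r}}-x_{j_{h_{r+1}}}),
\]
which is at most the right-hand side.

Conversely, choose $\delta>0$ so that each inequality has slack at least
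$k\delta$. For every $h$, add to the weighted graph of $w$ an arc $(j_h,i_h)$
of weight $-w_h(i_h,j_h)-\delta$. Cycles without new arcs have non-negative
weight. Consider a simple cycle using the new arcs $h_1,\dots,h_t$ in this
order. Since $w$ is closed, the part between consecutive new arcs has weight
at least $w(i_{h_r},j_{h_{r+1}})$. This cycle therefore also has non-negative
weight. Hence the enlarged system of difference constraints has a solution,
which lies in the join and in none of the shapes.
\qed
\end{proof}

\section{Conclusion and Future Work}
\label{sec:concl}

The criterion of \cite{BHZ10} for two closed polyhedra is the first case of a
criterion for any number of them, in which $k-1$ generators are sufficient and
sometimes necessary. For fixed $k$, exactness can be decided with a polynomial
number of arithmetic operations, for closed and for NNC polyhedra.

We have not determined the optimal exponent. For $k\ge9$ and polytopes in a
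sufficiently large fixed dimension, Theorem~\ref{thm:fast} and
Corollary~\ref{cor:hard} place it between $k-3$ and $k-1$, where the lower
bound is conditional on the hardness of affine degeneracy testing. We also do
not know whether Theorem~\ref{thm:fast} extends to all unbounded or NNC
polyhedra, or whether two closed polyhedra can be tested in
$n^{O(1)}N^{2-\delta}$ operations for some absolute $\delta>0$.

\end{document}
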